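\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Erdos}{Erd\H{o}s}

\begin{document}

\title{Rational Approximation to Numbers\\ Written with Primes and Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Mathematics Subject Classification: {Primary: 11J82, Secondary: 11A63, 11N36.}

\bigskip \bigskip

An irrational real number $x$ has finite irrationality exponent if there is a real number $z$ such that
$|x-p/q|>q^{-z}$ for all integers $p$ and all large integers $q$. Otherwise $x$ is a Liouville number.
We shall also use a coarser scale. We call \emph{order} of $x$ the supremum of the real numbers $z$ for
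which the inequality
\[
|x-p/q|<\exp\big(-(\log q)^z\big)
\]
has infinitely many solutions $(p,q)$ with $q\geq 2$. Every irrational number has order at least~$1$,
and those of finite irrationality exponent have order exactly~$1$. Throughout, $b\geq 2$ is a fixed
integer and $\log_j$ is the $j$-th iterate of the natural logarithm, so that $\log_2 q=\log\log q$.

\citet{BBS} determined which real numbers are irrationality exponents of computable numbers. Their
first proof uses series $\sum_j b^{-n_j}$ with $n_{j+1}/n_j\geq 2$. By work of \citet{Shallit} and
\citet{Bugeaud}, the partial sums of such a series account for its irrationality exponent, which is
$\limsup_j n_{j+1}/n_j$. This tells us how to design an algorithm that prints a number with a given
exponent. It does not tell us how well the number printed by a given algorithm can be approximated,
and the most familiar algorithms produce series that are far from lacunary. Three standard examples are
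\[
\sigma_{b,k}=\sum_{n\geq 1} b^{-n^k},\qquad
\rho_b=\sum_{\ell\text{ prime}} b^{-\ell},\qquad
\gamma_b=0.(2)_b(3)_b(5)_b(7)_b(11)_b\ldots
\]
The second is the prime constant. The third is the normal number of \citet{CE}, whose base-$b$
expansion is the concatenation of the base-$b$ expansions of the primes.

The known upper bounds for the exponents of numbers defined by their digits rest on long repetitions or
on functional equations. Thus, \citet{Mahler} proved that Champernowne's number is not a Liouville
number, and \citet{Amou} computed its exponent. \citet{AC} proved that no Liouville number is generated
by a finite automaton. The number $\sigma_{b,2}$ is essentially a value of the Tschakaloff function, and
its exponent is finite by a theorem of \citet{Bundschuh}. No such structure is known to help with
$\rho_b$, with $\gamma_b$, or with $\sigma_{b,k}$ when $k\geq 3$. For these numbers the only lower
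bounds for $|x-p/q|$ that we know of come from comparing $p/q$ with a truncation of $x$ followed by a
long run of zeros. They have the shape
\[
\exp\big(-c(\log q)^{k/(k-1)}\big)\ \text{ for }\sigma_{b,k},\qquad
\exp\big(-q^{o(1)}\big)\ \text{ for }\rho_b,\qquad
\exp\big(-q^{c}\big)\ \text{ for }\gamma_b.
\]
The last two do not even show that the order is finite.

We prove that all these numbers have order exactly~$1$. For $\rho_b$ and $\sigma_{b,k}$ this follows
from a statement about every series supported on the primes or on the values of a polynomial: its only
very good rational approximations are its partial sums.

\begin{theorem}\label{1}
  Let $A$ be either the set of prime numbers, or the set of positive values taken on $\Z$ by a
  polynomial in $\Z[X]$ of degree $k\geq 2$. Set, respectively,
  \[
  \nu(q)=(\log q)^{\log_4 q/\log_3 q}
  \qquad\text{or}\qquad
  \nu(q)=(\log\log q)^{5k\log_4 q}.
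  \]
  There is an integer $q_0$, depending only on $A$ and $b$, with the following property. Let
  $x=\sum_{n\geq 1}d_nb^{-n}$, where the $d_n$ are integers with $|d_n|<b$, and $d_n=0$ for
  $n\notin A$. If $q\geq q_0$ and
  \[
  |x-p/q|\leq q^{-\nu(q)},
  \]
  then there is an integer $N\geq\log q$ such that $p/q=\sum_{n\leq N}d_nb^{-n}$, and $d_n=0$ for
  $N<n\leq 2N$.
\end{theorem}

For large $N$, the interval $(N,2N]$ contains a prime and a $k$-th power. Hence we have the following
irrationality measures.

\begin{corollary}\label{2}
  Let $k\geq 2$. For all integers $p$ and all sufficiently large integers $q$,
  \[
  |\rho_b-p/q|>q^{-(\log q)^{\log_4 q/\log_3 q}}
  \qquad\text{and}\qquad
  |\sigma_{b,k}-p/q|>q^{-(\log\log q)^{5k\log_4 q}}.
  \]
  In particular, $\rho_b$ and $\sigma_{b,k}$ have order~$1$.
\end{corollary}

Theorem~\ref{1} also gives a counterpart of Bugeaud's formula in which no lacunarity is assumed.

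\begin{corollary}\label{3}
  Let $A$ be as in Theorem~\ref{1} and let $n_1<n_2<\cdots$ be any infinite sequence of elements
  of~$A$. Then the order of $\sum_{j\geq1}b^{-n_j}$ is equal to
  $\limsup_{j\to\infty}(\log n_{j+1})/(\log n_j)$.
\end{corollary}

Concatenations require a different and shorter argument, and the resulting bound is stronger.

\begin{theorem}\label{4}
  For all integers $p$ and all sufficiently large integers $q$,
  \[
  |\gamma_b-p/q|>q^{-6b^2\log\log q}.
  \]
  More generally, let $x$ be obtained by concatenating the base-$b$ expansions of a strictly increasing
  sequence of positive integers. Suppose that the number of terms less than $T$ is asymptotic to
  $CT^\alpha(\log T)^\beta$, where $C>0$, $\alpha>0$ and $\beta$ is real. Then there is a $c>0$ such
  that $|x-p/q|>q^{-c\log\log q}$ for all $p$ and all sufficiently large~$q$.
\end{theorem}

The second statement covers, for instance, the concatenation of the numbers $\lfloor n^a\rfloor$ for a
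real $a\geq1$, of the squares of the primes, and of the squarefree integers.

These results fall short of what one would most like to prove. The exponents of $q$ above tend to
infinity, although slowly, so we do not show that $\rho_b$, $\gamma_b$ or $\sigma_{b,3}$ has finite
irrationality exponent. Nor do we show that they are transcendental.

Both proofs start from an idea that goes back to Thue and to \citet{Pisot}, and that \citet{Konyagin}
applied to rational numbers: if many consecutive terms of a geometric progression are very close to
integers, then the pigeonhole principle produces a linear recurrence. For Theorem~\ref{1} we use a sieve
to find a short run of zero digits that recurs periodically. This run stops the propagation of carries,
so a good rational approximation forces the blocks of digits between consecutive runs to satisfy a
linear recurrence. We then look at the last position in the blocks at which a non-zero digit occurs.
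Modulo a prime factor of $b$, the digits at that position satisfy the same recurrence. They also vanish
on many arithmetic progressions, and we show that these two properties are incompatible.

For an integer $q\geq 2$ we always write $L=L(q)$ for the integer such that
\[
2^L\leq q<2^{L+1}.
\]
The next lemma is the form of the pigeonhole principle that we need.

\begin{lemma}\label{5}
  For all integers $q\geq2$ and $B\geq 2$ there are $e_0,\ldots,e_L$ in $\{-1,0,1\}$, with $e_L=1$,
  such that $q$ divides $e_0+e_1B+\cdots+e_LB^L$.
\end{lemma}

\begin{proof}
  Two of the $2^{L+1}$ subsets of $\{1,B,\ldots,B^L\}$ have the same sum modulo $q$. Subtract one sum
  from the other, and multiply by a suitable sign and power of $B$ so that the leading term
  becomes~$B^L$.
\end{proof}

\section{Proof of Theorem~\ref{1}}

We first show that a linear recurrence sequence that vanishes on many independent arithmetic
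progressions is either zero or of large order. This is a variant of the uncertainty principle on finite
abelian groups \citep[see][]{DS}.

\begin{lemma}\label{6}
  Let $\ell$ be a prime. Let $M_1,\ldots,M_g$ be pairwise coprime integers greater than $1$ and not
  divisible by $\ell$, and let $M$ be the largest of them. Let $d$ be an integer with $0\leq d<2^g$,
  let $J$ be a set of at least $(d+1)M$ consecutive integers, and let $(z_i)_{i\in J}$ be a sequence
  in~$\F_\ell$. Assume the following.
  \begin{enumerate}
  \item There are $c_0,\ldots,c_d$ in $\F_\ell$, with $c_0c_d\neq0$, such that
    $\sum_{j=0}^d c_jz_{i+j}=0$ whenever $i$ and $i+d$ belong to $J$.
  \item For each $r=1,\ldots,g$ there is an integer $a_r$ such that $z_i=0$ for every $i\in J$
    congruent to $a_r$ modulo $M_r$.
  \end{enumerate}
  Then $z_i=0$ for every $i\in J$.
\end{lemma}

\begin{proof}
  We may assume that $d\geq1$. Let $V$ be the space of sequences indexed by $\Z$, with values in an
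  algebraic closure of $\F_\ell$, that satisfy the recurrence in Condition~1. Since $c_0c_d\neq 0$, the
  space $V$ has dimension $d$, the shift $S$ is an automorphism of $V$, and $(z_i)_{i\in J}$ extends to
  an element $z$ of~$V$.

  Fix $r$. The characteristic polynomial of $S^{M_r}$ on $V$ has degree $d$ and non-zero constant term.
  It gives a recurrence of order $d$ for the sequence $(z_{a_r+nM_r})_{n\in\Z}$, which can be run in
  both directions. By Condition~2 this sequence has more than $d$ consecutive zeros, so it is
  identically zero. The sum of $\zeta^{i-a_r}$ over the $M_r$-th roots of unity $\zeta$ is zero unless
  $i\equiv a_r \pmod{M_r}$. Therefore
  \begin{equation}\label{eq:roots}
    \sum_{\zeta^{M_r}=1}\zeta^{i-a_r}z_i=0\qquad\text{for every } i\in\Z.
  \end{equation}

  For $\alpha\neq0$, let $E_\alpha$ be the space of all sequences annihilated by some power of
  $S-\alpha$. The sum of the spaces $E_\alpha$ is direct and contains $V$. Thus
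  $z=\sum_{\alpha\in Z}z^{(\alpha)}$, where each $z^{(\alpha)}$ is a non-zero element of $E_\alpha$ and
  $Z$ is a set of roots of $\sum_j c_jX^j$. In particular, $Z$ has at most $d$ elements. Termwise
  multiplication by $(\zeta^i)_{i\in\Z}$ maps $E_\alpha$ onto $E_{\zeta\alpha}$. Let $\alpha\in Z$ and
  take the component of~\eqref{eq:roots} in~$E_\alpha$. The term $\zeta=1$ contributes
  $z^{(\alpha)}\neq0$, so some other term must contribute as well. We have shown that for every
  $\alpha\in Z$ and every $r$ there is an $M_r$-th root of unity $\zeta\neq1$ such that
  $\alpha/\zeta\in Z$.

  For $0\leq t\leq g$, let $G_t$ be the group of $(M_1\cdots M_t)$-th roots of unity. We claim that
  $Z\cap\alpha G_t$ has at least $2^t$ elements for every $\alpha\in Z$. This is clear for $t=0$. For
  $t\geq1$, take an $M_t$-th root of unity $\zeta\neq1$ with $\alpha/\zeta\in Z$. Since $M_t$ is coprime
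  to $M_1\cdots M_{t-1}$, we have $\zeta\notin G_{t-1}$. Hence $\alpha G_{t-1}$ and
  $(\alpha/\zeta)G_{t-1}$ are disjoint subsets of $\alpha G_t$, and the claim follows by induction. As
  $d<2^g$, the set $Z$ must be empty, and so $z=0$.
\end{proof}

The next lemma is the main step. It applies to any sequence of digits that is subject to enough
congruence obstructions.

\begin{lemma}\label{7}
  Let $x=\sum_{n\geq1}d_nb^{-n}$, where the $d_n$ are integers with $|d_n|<b$. Let $q\geq2$ and let $g$
  be an integer such that $2^g\geq4(L+1)$. Let $m,M_1,\ldots,M_g$ be pairwise coprime integers greater
  than~$1$, with each $M_r$ coprime to $b$, and let $M$ be the largest of $M_1,\ldots,M_g$. Suppose that
  there are integers $v,a_1,\ldots,a_g$ such that $d_n=0$ for every $n>mM$ that satisfies one of the
  congruences
  \[
  n\equiv v+h \pmod m\quad(1\leq h\leq g),\qquad\qquad n\equiv a_r\pmod{M_r}\quad(1\leq r\leq g).
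  \]
  If $p$ is an integer and
  \[
  |x-p/q|\leq q^{-9mM\log b},
  \]
  then there is an integer $N\geq\log q$ such that $p/q=\sum_{n\leq N}d_nb^{-n}$, and $d_n=0$ for
  $N<n\leq2N$.
\end{lemma}

\begin{proof}
  We may take $mM\leq v<m(M+1)$. Set $I=(L+1)(M+1)$. The $M_r$ are distinct, so $g\leq M$. Since
  $M\geq2$ and $1\leq L\leq\frac32\log q$, we have
  \[
  v+Im+g\ \leq\ m(M+1)(L+2)+M\ \leq\ 6mML\ \leq\ 9mM\log q .
  \]
  Consequently,
  \begin{equation}\label{eq:close}
    |x-p/q|\leq b^{-(v+Im+g)}.
  \end{equation}
  For $0\leq i\leq I$, define an integer $s_i$ and a rational number $y_i$ by
  \[
  s_i=\sum_{n\leq v+im}d_nb^{v+im-n},\qquad y_i=b^{v+im}\,\frac pq-s_i .
  \]
  The $g$ digits that follow position $v+im$ are zero, so $|b^{v+im}x-s_i|\leq b^{-g}$. Together
  with~\eqref{eq:close}, this gives
  \begin{equation}\label{eq:small}
    |y_i|\leq 2b^{-g}\leq\frac1{2(L+1)}\qquad(0\leq i\leq I).
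  \end{equation}

  Let $e_0,\ldots,e_L$ be given by Lemma~\ref{5} with $B=b^m$. For $0\leq i\leq I-L$, the number
  \[
  \sum_{j=0}^Le_jy_{i+j}=b^{v+im}\,\frac pq\sum_{j=0}^Le_jB^j-\sum_{j=0}^Le_js_{i+j}
  \]
  is an integer. By~\eqref{eq:small} its absolute value is at most $1/2$, so it is zero. Now consider
  the values of the successive blocks of $m$ digits,
  \[
  u_i=\sum_{h=1}^m d_{v+im+h}\,b^{m-h}=s_{i+1}-Bs_i=By_i-y_{i+1}\qquad(0\leq i<I).
  \]
  The last expression shows that
  \begin{equation}\label{eq:rec}
    \sum_{j=0}^Le_ju_{i+j}=0\qquad(0\leq i<I-L).
  \end{equation}
  Let $J=\{L,L+1,\ldots,I-1\}$. This set has $(L+1)M+1$ elements. Let $j_0$ be the least index such that
  $e_{j_0}\neq0$, and set $d=L-j_0$. By~\eqref{eq:rec}, we have $\sum_{j=0}^de_{j_0+j}u_{i+j}=0$
  whenever $i$ and $i+d$ belong to $J$. The first and last coefficients of this recurrence are $\pm1$,
  and $d\leq L<2^g$.

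  We claim that $d_{v+im+h}=0$ for every $i\in J$ and every $h=1,\ldots,m$. Suppose not, and let $h$ be
  the largest value for which this fails for some $i\in J$. Let $c$ be the greatest common divisor of
  $b$ and of all the digits $d_{v+im+h}$ with $i\in J$. One of these digits is non-zero, so $c<b$. Let
  $\ell$ be a prime factor of $b/c$. By the maximality of $h$, for every $i\in J$ the number
  \[
  z_i=\frac{u_i}{c\,b^{m-h}}
     =\frac{d_{v+im+h}}c+\frac bc\sum_{1\leq h'<h}d_{v+im+h'}\,b^{h-h'-1}
  \]
  is an integer congruent to $d_{v+im+h}/c$ modulo $\ell$. By the definition of $c$, not all the $z_i$
  are divisible by~$\ell$. On the other hand, they satisfy the same recurrence as the $u_i$. Moreover,
  $\ell$ divides $z_i$ whenever $v+im+h\equiv a_r\pmod{M_r}$, and this condition defines a residue class
  of $i$ modulo $M_r$ because $m$ is coprime to $M_r$. Finally, $\ell$ divides $b$, so it divides none
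  of the~$M_r$. Lemma~\ref{6} now shows that all the $z_i$ are divisible by $\ell$. This contradiction
  proves the claim.

  In particular, $u_i=0$ for every $i\in J$, which means that $y_{i+1}=By_i$. Hence
  \[
  |y_L|=B^{-(I-L)}|y_I|<2^{-(L+1)}<1/q .
  \]
  Since $qy_L$ is an integer, $y_L=0$. Thus $p/q=\sum_{n\leq N}d_nb^{-n}$ with $N=v+Lm$, and
  $N>L+1>\log q$. By the claim, $d_n=0$ for $N<n\leq v+Im$. It remains to observe that
  \[
  v+Im-N=m\big((L+1)M+1\big)\geq m(M+1+L)>N .\qedhere
  \]
\end{proof}

To apply Lemma~\ref{7} we need a small modulus $m$ for which $A$ avoids $g$ consecutive residue classes.
For the primes this is the covering problem behind the constructions of large prime gaps, begun by
Westzynthius, \Erdos\ and Rankin. We quote the following result.

\begin{lemma}[\protect{\citealp{FGKMT}}]\label{8}
  There is an absolute constant $c>0$ such that, for every sufficiently large $X$, one can choose one
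  residue class modulo each prime $\ell\leq X$ so that these classes together cover all the positive
  integers up to $cX(\log X)(\log_3X)/\log_2X$.
\end{lemma}

For polynomials we use a quantitative form of Hermite's criterion for permutation polynomials. A
sharper bound is due to \citet{Wan}; the following one has a short proof.

\begin{lemma}\label{9}
  Let $P\in\Z[X]$ have degree $k\geq2$. Let $\ell$ be a prime that is congruent to $1$ modulo~$k$ and
  does not divide the leading coefficient of $P$. Then $P$ omits at least $\ell/(2k)$ residue classes
  modulo~$\ell$.
\end{lemma}

\begin{proof}
  Set $s=(\ell-1)/k$ and let $a$ be the leading coefficient of $P$. For $w\in\F_\ell$, let $n_w$ be the
  number of solutions of $P(t)=w$ in $\F_\ell$. The sum $\sum_{t\in\F_\ell}t^j$ is $0$ for
  $0\leq j<\ell-1$ and is $-1$ for $j=\ell-1$. Therefore
  \[
  \sum_{w\in\F_\ell}(n_w-1)w^j=\sum_{t\in\F_\ell}P(t)^j-\sum_{w\in\F_\ell}w^j
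  \]
  is $0$ for $0\leq j<s$ and is $-a^s\neq0$ for $j=s$. Since Vandermonde determinants do not vanish,
  there are at least $s+1$ values of $w$ with $n_w\neq1$. The integers $n_w-1$ add up to zero, so at
  least half of these values have $n_w=0$. Finally, $s+1\geq\ell/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{1}.]
  Let $q$ be large and let $g$ be the least integer such that $2^g\geq4(L+1)$. Then
  \begin{equation}\label{eq:g}
    g=\frac{\log\log q}{\log 2}+O(1).
  \end{equation}
  By Lemma~\ref{7}, it suffices to find moduli and residue classes as in its statement that contain no
  element of $A$ greater than $mM$, and such that $9mM\log b\leq\nu(q)$.

  Suppose first that $A$ is the set of primes. Let $X$ be the least integer such that $\{1,\ldots,g\}$
  can be covered by choosing one class $w_\ell$ modulo each prime $\ell\leq X$. By Lemma~\ref{8},
  \[
  X=o\Big(\frac{g\log\log g}{\log g}\Big).
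  \]
  Let $m$ be the product of the primes $\ell\leq X$, so that $m\leq4^X$. Choose $v$ congruent to
  $-w_\ell$ modulo each of these primes. Each of $v+1,\ldots,v+g$ has a common factor with $m$, so its
  class modulo $m$ contains no prime greater than~$m$. Let $M_1,\ldots,M_g$ be the first $g$ primes
  greater than both $X$ and $b$, and let every $a_r$ be~$0$. For large $q$ we have $M\leq g^2$.
  By~\eqref{eq:g},
  \[
  \log(9mM\log b)=o\Big(\frac{\log_2q\,\log_4q}{\log_3q}\Big)=o\big(\log\nu(q)\big),
  \]
  which settles this case.

  Suppose now that $A$ consists of values of a polynomial $P$ of degree $k\geq 2$. Let
  $\ell_1<\ell_2<\cdots$ be the primes congruent to $1$ modulo $k$ that divide neither $b$ nor the
  leading coefficient of~$P$. By the prime number theorem in arithmetic progressions, $\ell_j\leq j^2$
  for large $j$. Set
  \[
  t=\lfloor2k\log g\rfloor+1,\qquad m=\ell_1\cdots\ell_t .
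  \]
  By Lemma~\ref{9} and the Chinese remainder theorem, the proportion of the classes modulo $m$ that
  contain a value of $P$ is at most $(1-1/(2k))^t<1/g$. Averaging over $v$ modulo $m$, we find a $v$
  such that none of $v+1,\ldots,v+g$ is congruent to a value of~$P$. For $r=1,\ldots,g$, let
  $M_r=\ell_{t+r}$ and let $a_r$ be a class omitted by $P$ modulo $M_r$. For large $q$ we have
  $m\leq t^{2t}$ and $M\leq4g^2$. By~\eqref{eq:g},
  \[
  \log(9mM\log b)\leq\big(4k+o(1)\big)\log_3q\,\log_4q,
  \]
  and this is less than $\log\nu(q)=5k\log_3q\,\log_4q$ for large $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{3}.]
  Let $x=\sum_{j\geq1}b^{-n_j}$ and let $\tau$ be the upper limit in the statement, so that
  $\tau\geq1$. If $x$ were rational, we could write it as $p/q$ with $q\geq q_0$, and by
  Theorem~\ref{1} it would be equal to one of its partial sums. Hence $x$ is irrational. The $j$-th
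  partial sum $r_j$ has reduced denominator $q_j=b^{n_j}$, and
  $b^{-n_{j+1}}\leq x-r_j\leq2b^{-n_{j+1}}$. Thus
  \[
  \frac{\log\log(1/|x-r_j|)}{\log\log q_j}=\frac{\log n_{j+1}+O(1)}{\log n_j+O(1)},
  \]
  and the order of $x$ is at least $\tau$. Conversely, let $z>\tau$. Since $z>1$ and
  $\nu(q)=(\log q)^{o(1)}$, Theorem~\ref{1} shows that every solution of
  $|x-p/q|<\exp(-(\log q)^z)$ with $q$ large has $p/q=r_j$ for some $j$, and then $q\geq q_j$. By the
  last display only finitely many $j$ can occur, and each of them gives only finitely many
  pairs~$(p,q)$.
\end{proof}

Lemma~\ref{7} gives non-trivial bounds even when the non-zero digits have positive density. We record
one example.

\begin{corollary}\label{10}
  Let $\mu$ be the M\"obius function and let $x$ be $\sum_{n\geq1}\mu(n)b^{-n}$ or
  $\sum_{n\geq1}\mu(n)^2b^{-n}$. For all integers $p$ and all sufficiently large integers $q$,
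  \[
  |x-p/q|>\exp\big(-(\log q)^{3\log_3q}\big).
  \]
\end{corollary}

\begin{proof}
  Let $g$ be as in~\eqref{eq:g} and let $\ell_j$ be the $j$-th prime. Take
  $m=(\ell_1\cdots\ell_g)^2$, and take $v$ congruent to $-h$ modulo $\ell_h^2$ for $h=1,\ldots,g$. Take
  $M_r=\ell_{g+r}^2$, which is coprime to $b$ for large $q$, and $a_r=0$. Every interval $(N,2N]$
  contains a prime, so Lemma~\ref{7} gives $|x-p/q|>q^{-9mM\log b}$. Here
  $\log(mM)=(2+o(1))g\log g$, and $2/\log2<3$.
\end{proof}

\section{Proof of Theorem~\ref{4}}

While the terms being concatenated have $k$ digits, the fractional parts of $b^nx$, taken at the
beginning of each term, increase slowly. At the first term with $k+1$ digits they jump from nearly $1$
to nearly $1/b$. Lemma~\ref{5} shows that a rational number with small denominator cannot behave in
this way.

\begin{lemma}\label{11}
  Let $x$ be obtained by concatenating the base-$b$ expansions of a strictly increasing sequence of
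  positive integers. Let $q\geq2$ and $k\geq1$. Suppose that at least $L+1$ terms of the sequence lie in
  $\big[(1-\frac1{4b})b^k,\,b^k\big)$, and that at least one lies in $\big[b^k,\,\frac54b^k-1\big]$. Let
  $N$ be the total number of digits of the terms less than $b^k$. Then, for every integer $p$,
  \[
  |x-p/q|\geq\frac1{2b^{N+1}}.
  \]
\end{lemma}

\begin{proof}
  Set $B=b^k$ and let $t_0<\cdots<t_L$ be the last $L+1$ terms less than $B$. Each of them has exactly
  $k$ digits, so $n=N-(L+1)k$ is non-negative. For $0\leq j\leq L+1$, let $x_j\in[0,1]$ be the number
  whose digits are those of $x$ after position $n+jk$. Then $x_j\equiv b^nB^jx\pmod1$.

  For $j\leq L$, the expansion of $x_j$ begins with the digits of $t_j$, so
  $t_j/B\leq x_j\leq(t_j+1)/B$. The expansion of $x_{L+1}$ begins with the $k+1$ digits of the first
  term that is at least $B$. Hence
  \[
  1-\frac1{4b}\leq x_0\leq x_1\leq\cdots\leq x_L\leq1
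  \qquad\text{and}\qquad
  \frac1b\leq x_{L+1}\leq\frac5{4b}.
  \]
  Let $e_0,\ldots,e_L$ be given by Lemma~\ref{5}, and set
  \[
  \Sigma=\sum_{j=0}^Le_j(x_{j+1}-x_j),\qquad Q=b^n(B-1)\sum_{j=0}^Le_jB^j .
  \]
  Then $\Sigma\equiv Qx\pmod1$, the integer $Q$ is divisible by $q$, and
  $|Q|\leq b^n(B^{L+1}-1)<b^N$. Since $e_L=1$,
  \[
  |\Sigma+1-x_{L+1}|\ \leq\ (1-x_L)+\sum_{j=0}^{L-1}(x_{j+1}-x_j)\ =\ 1-x_0\ \leq\ \frac1{4b}.
  \]
  Thus $\Sigma+1$ lies in $\big[\frac3{4b},\frac3{2b}\big]$. As $b\geq2$, the distance from $Qx$ to the
  nearest integer is at least $1/(2b)$. But $Qp/q$ is an integer, and so
  \[
  \frac1{2b}\leq|Q|\,|x-p/q|\leq b^N|x-p/q| .\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{4}.]
  Let $F(T)$ be the number of terms less than $T$, and set $\delta=1-(1-\frac1{4b})^\alpha$. As $k$
  tends to infinity, the number of terms in $\big[(1-\frac1{4b})b^k,\,b^k\big)$ is asymptotic to
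  $\delta F(b^k)$, and the number of terms in $\big[b^k,\,\frac54b^k-1\big]$ tends to infinity.

  Given $q$, let $k$ be the least positive integer for which the first of these intervals contains at
  least $L+1$ terms. Then $k$ tends to infinity with $q$, so Lemma~\ref{11} applies when $q$ is large.
  By the minimality of $k$ we have $\delta F(b^{k-1})\leq(1+o(1))L$. Consequently,
  \[
  F(b^k)\leq\big(1+o(1)\big)\frac{b^\alpha L}{\delta}
  \qquad\text{and}\qquad
  k\log b\leq\big(1+o(1)\big)\frac{\log L}{\alpha}.
  \]
  Since $N\leq kF(b^k)$ and $L\leq(\log q)/\log2$, Lemma~\ref{11} gives
  \[
  \log\frac1{|x-p/q|}\ \leq\
  \big(1+o(1)\big)\frac{b^\alpha}{\alpha\,\delta\log2}\,\log q\,\log\log q .
  \]
  This proves the second statement. For the primes, the prime number theorem allows us to take
  $\alpha=1$. Then $\delta=1/(4b)$ and the constant is $4b^2/\log2$, which is less than $6b^2$.
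\end{proof}

\end{document}
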